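# Quasi-isometry invariance of directed hyperbolicity and the structure of hyperbolic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites defined hyperbolicity for digraphs and monoids by a directed thin-triangle condition, and asked whether it is independent of the generating set. We prove that it is. More generally, we prove the Morse lemma and quasi-isometry invariance for all geodesic semimetric spaces, and a linear isoperimetric inequality for all hyperbolic digraphs. We deduce that left cancellative hyperbolic monoids have linear Dehn function, linear-time word problem and rational growth. They are also automatic, word-hyperbolic and of type left-$FP_\infty$, and all their Green's relations are decidable in polynomial time. Without left cancellativity, we construct a finitely presented hyperbolic monoid with undecidable word problem.

## 1. Introduction

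### Definitions

A *semimetric space* is a set $X$ with a map $d:X\times X\to[0,\infty]$ satisfying $d(x,x)=0$ and the triangle inequality. Symmetry is not assumed. We write $u\xrightarrow{K}v$ for $d(u,v)\le K$. If a set or a path stands at one end of the arrow, we mean that the inequality holds for some point of it.

Let $\Lambda$ be $\mathbb R$ or $\mathbb Z$. A *geodesic* of length $|p|\in\Lambda$ is a map $p:[0,|p|]\cap\Lambda\to X$ with $d(p(s),p(t))=t-s$ for $s\le t$. The space is *geodesic* if there is a geodesic from $x$ to $y$ whenever $d(x,y)<\infty$. The case $\Lambda=\mathbb Z$ covers vertex sets of digraphs, and we treat both cases together.

A *triangle* $(p,q,r)$ with corners $x,y,z$ consists of geodesics $p$ from $x$ to $y$, $q$ from $y$ to $z$, and $r$ from $x$ to $z$. A geodesic space is *$\delta$-hyperbolic* if every triangle satisfies:

- **(T1)** if $v\in r$, then $p\xrightarrow{\delta}v$ or $v\xrightarrow{\delta}q$;
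- **(T2)** if $v\in p$, then $r\xrightarrow{\delta}v$ or $v\xrightarrow{\delta}q$;
- **(T3)** if $v\in q$, then $p\xrightarrow{\delta}v$ or $v\xrightarrow{\delta}r$.

This is the "strong hyperbolicity" of Gray and Kambites [GK]. A finitely generated semigroup or monoid is *hyperbolic* if its right Cayley digraph is hyperbolic for some finite generating set. A map $f$ is a *$(\gamma,c)$-quasi-isometric embedding* if, for all $x,y$,
$$\gamma^{-1}d(x,y)-c\le d(fx,fy)\le\gamma d(x,y)+c .$$

### Previous results

Gray and Kambites [GK] proved that left cancellative hyperbolic monoids are finitely presented, with polynomial Dehn function and hence word problem in NP. They gave algorithms for Green's relations under the further assumption of right cancellativity, or in some cases bounded in-degree. They asked whether hyperbolicity depends on the generating set [GK, §4].

Hamann [H1] proved the Morse lemma and quasi-isometry invariance under two extra hypotheses, (B1) and (B2). These bound the finite distances inside out-balls and in-balls in terms of the radius. He thereby answered the question for right cancellative semigroups. The later work [H2, H3] also relies on these hypotheses. They are a real restriction: (B2) fails in every infinite finitely generated monoid with a zero, and in the left cancellative monoid $\langle a,b\mid ab=b\rangle$. To my knowledge these are the strongest previous results.

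### New results

**Theorem A.** *Let $f:Y\to X$ be a quasi-isometric embedding of geodesic semimetric spaces. If $X$ is hyperbolic, then so is $Y$, with a constant depending only on the constants of $X$ and $f$. In particular, if a semigroup or monoid has a hyperbolic Cayley digraph for one finite generating set, then it does for every finite generating set.*

This answers the question of Gray and Kambites in full. It rests on an unconditional Morse lemma, Theorem 3.5.

Two paths are *parallel* if they have the same initial point and the same terminal point.

**Theorem B.** *Let $\delta\ge1$ be an integer. In a $\delta$-hyperbolic digraph, a path of length $n$ can be transformed into any parallel geodesic by at most $n$ moves. Each move replaces a subpath of length at most $720\delta$ by a parallel path of length at most $720\delta$.*

**Theorem C.** *Let $M$ be a left cancellative hyperbolic monoid, let $A$ be any finite generating set, and let $\mathrm{Geo}\subseteq A^*$ be the set of geodesic words.*

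1. *$M$ is finitely presented, with Dehn function bounded by a linear function.*
2. *$\mathrm{Geo}$ and the set of shortlex normal forms are regular, and both give automatic structures. The growth series of $M$ is rational.*
3. *Shortlex normal forms are computable, and the word problem is solvable, in linear time on a multitape Turing machine.*
4. *The language $\{u\#v\#w^{\rm rev}: u,v,w\in\mathrm{Geo},\ uv=w\text{ in }M\}$ is context-free. Thus $M$ is word-hyperbolic in the sense of Duncan and Gilman [DG].*
5. *Green's relations $\mathcal R,\mathcal L,\mathcal H,\mathcal D,\mathcal J$ and the preorders $\le_{\mathcal R},\le_{\mathcal L},\le_{\mathcal J}$ are decidable in polynomial time.*
6. *$M$ is of type left-$FP_\infty$.*

Gray and Kambites showed that hyperbolic monoids in general need not be recursively presented. We show that finite presentability is no substitute for left cancellativity.

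**Theorem D.** *There is a finitely presented hyperbolic monoid with undecidable word problem.*

The difficulty in the directed setting is that estimates $u\xrightarrow{K}v$ and $w\xrightarrow{K}v$ cannot be combined. Hypotheses (B1) and (B2) were introduced to get around this. We show instead that (T1)–(T3) force the sides of a triangle to interleave, with short connections in both directions and in a controlled order (Theorem 2.3). After that, no arrow needs to be reversed.

### Conventions

In Sections 2 and 3, $X$ is $\delta$-hyperbolic, where $\delta$ is a positive integer. Put
$$\kappa=6\delta,\qquad \mu=10\kappa .$$
Parameters of geodesics lie in $\Lambda$. We set $p(s)=p(0)$ for $s<0$ and $p(s)=p(|p|)$ for $s>|p|$, and we write $\bar p(s)=p(|p|-s)$.

Replacing $d(x,y)$ by $d(y,x)$ preserves $\delta$-hyperbolicity and turns $(p,q,r)$ into $(\bar q,\bar p,\bar r)$. The word *dually* refers to this symmetry.

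When $d(x,y)$ and $d(y,z)$ are finite, the *excess* is
$$e(x,y,z)=d(x,y)+d(y,z)-d(x,z)\ge0 .$$

Our arguments only choose geodesics and pass to subpaths. They therefore apply unchanged if geodesics are also required to be continuous, as in [H1].

## 2. The tripod theorem

**Lemma 2.1.** *Let $(p,q,r)$ be a triangle and $K\ge0$ an integer.*

*(a) If $|q|\le K$, then $p\xrightarrow{K+3\delta}v$ for all $v\in r$.*

*(b) If $|r|\le K$, then $v\xrightarrow{K+3\delta}q$ for all $v\in p$, and $p\xrightarrow{K+3\delta}v$ for all $v\in q$.*

*Proof.* (a) Let $v=r(s)$ and $v'=r(s-K-2\delta)$. Either $v'=x\in p$, or $d(v',z)\ge K+2\delta$. In the second case $v'\xrightarrow{\delta}q$ is impossible, so (T1) gives $p\xrightarrow{\delta}v'$. In both cases $p\xrightarrow{\delta}v'\xrightarrow{K+2\delta}v$.

(b) Let $v=p(s)$ and $v'=p(s+K+2\delta)$. Either $v'=y\in q$, or $d(x,v')\ge K+2\delta$. In the second case $r\xrightarrow{\delta}v'$ is impossible, so (T2) gives $v'\xrightarrow{\delta}q$. This proves the first assertion, and the second is dual. ∎

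**Lemma 2.2.** *Let $p,r$ be geodesics starting at the same point $x$, and let $0\le s\le|r|$. If $p\xrightarrow{5\delta}r(s)$, then $p(s-\kappa)\xrightarrow{3\kappa}r(s)$.*

*Proof.* Choose $a_0\in[0,|p|]$ and a geodesic $g$ from $p(a_0)$ to $r(s)$ with $|g|\le5\delta$. Put $a=\min(a_0,s+2\delta)$. We claim that $p(a)\xrightarrow{6\delta}r(s)$.

This is clear if $a=a_0$. Otherwise $d(x,p(a))=s+2\delta$, so $r[0,s]\xrightarrow{\delta}p(a)$ is impossible. Then (T2) for the triangle $(p[0,a_0],g,r[0,s])$ gives $p(a)\xrightarrow{\delta}g$, which proves the claim.

The claim gives $s\le a+6\delta$. Hence $s-\kappa\le a\le s+2\delta$, and $d(p(s-\kappa),r(s))\le8\delta+6\delta\le3\kappa$. ∎

**Theorem 2.3 (Tripod theorem).** *For every triangle $(p,q,r)$ there are $t,\bar t\ge0$ with $t+\bar t=|r|$, $t\le|p|+\kappa$ and $\bar t\le|q|+\kappa$, such that:*

*(i) $r(s-2\kappa)\xrightarrow{3\kappa}p(s-\kappa)\xrightarrow{3\kappa}r(s)$ for all $s\le t$;*

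*(ii) $\bar r(s)\xrightarrow{3\kappa}\bar q(s-\kappa)\xrightarrow{3\kappa}\bar r(s-2\kappa)$ for all $s\le\bar t$;*

*(iii) $p(s)\xrightarrow{7\kappa}q$ for all $s\ge t-\kappa$, and $p\xrightarrow{7\kappa}\bar q(s)$ for all $s\ge\bar t-\kappa$.*

*Proof.* Let $t$ be the largest element of $\{0,1,\dots,\lfloor|r|\rfloor,|r|\}$ with $p\xrightarrow{\delta}r(t)$. Put $m=r(t)$ and $\bar t=|r|-t$. Either $m=z$, or we can apply (T1) at the next parameter in this set. In both cases
$$p\xrightarrow{2\delta}m\xrightarrow{2\delta}q .$$
We use only this self-dual property of $m$.

Choose $a_0\in[0,|p|]$ and a geodesic $g$ from $p(a_0)$ to $m$ with $|g|\le2\delta$. Then $t\le a_0+2\delta\le|p|+\kappa$. Let $\Delta$ be the triangle $(p[0,a_0],g,r[0,t])$.

By Lemma 2.1(a) for $\Delta$, we have $p\xrightarrow{5\delta}r(s)$ for $0\le s\le t$. Lemma 2.2 then gives the second arrow of (i). That arrow is trivial for $s<0$.

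The first arrow of (i) is trivial for $s\le\kappa$. For $\kappa<s\le t$, the point $v=p(s-\kappa)$ lies on $p[0,a_0]$. If $v\xrightarrow{\delta}g$, then $t\le s-\kappa+3\delta<t$, a contradiction. So (T2) for $\Delta$ gives $r\xrightarrow{\delta}v$. Lemma 2.2, with $p$ and $r$ exchanged, now gives the first arrow.

Statement (ii) and the bound on $\bar t$ are dual.

Finally, (i) and (ii) give
$$p(t-\kappa)\xrightarrow{3\kappa}m\xrightarrow{3\kappa}\bar q(\bar t-\kappa).\tag{1}$$
Consider a triangle with corners $p(t-\kappa),y,\bar q(\bar t-\kappa)$ whose first two sides lie on $p$ and $q$. Lemma 2.1(b) with $K=6\kappa$ gives (iii). ∎

For a side $\sigma$ of a triangle, let $\sigma^-$ and $\sigma^+$ be the sides meeting it at its initial and terminal corner. In this notation, (T1)–(T3) say that $\sigma^-\xrightarrow{\delta}v$ or $v\xrightarrow{\delta}\sigma^+$ for each $v\in\sigma$.

**Corollary 2.4.** *Let $(p,q,r)$ be a triangle with corners $x,y,z$, and let $R,E\ge0$ be integers.*

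*(a) Every $v\in r$ satisfies $p\cup q\xrightarrow{5\kappa}v\xrightarrow{5\kappa}p\cup q$.*

*(b) If $\sigma$ is a side and $s\le s'$, then $\sigma^-\xrightarrow{7\kappa}\sigma(s)$ or $\sigma(s')\xrightarrow{7\kappa}\sigma^+$.*

*(c) If $|q|\le R$, then $p(s)\xrightarrow{R+7\kappa}r(s+R+2\kappa)$ for all $s$.*

*(d) If $e(x,y,z)\le E$ and $K=E+3\kappa$, then $r(|p|-K)\xrightarrow{3K}y\xrightarrow{3K}r(|p|+K)$.*

*Proof.* (a) Let $v=r(s)$. If $s\le t+2\kappa$, then $p\xrightarrow{3\kappa}r(\min(s,t))\xrightarrow{2\kappa}v$. Otherwise $v=\bar r(s')$ with $s'+2\kappa\le\bar t$, and (ii) gives $q\xrightarrow{3\kappa}v$. The other arrow is dual.

(b) Split $r$ at $r(t)$, $p$ at $p(t-\kappa)$, and $q$ at $\bar q(\bar t-\kappa)$. By (i)–(iii), every point $v$ in the initial part of $\sigma$ satisfies $\sigma^-\xrightarrow{7\kappa}v$, and every point $v$ in the terminal part satisfies $v\xrightarrow{7\kappa}\sigma^+$. Either $\sigma(s)$ is in the initial part or $\sigma(s')$ is in the terminal part.

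(c) If $s\le t-\kappa$, then $p(s)\xrightarrow{3\kappa}r(s+\kappa)\xrightarrow{R+\kappa}r(s+R+2\kappa)$. Otherwise (iii) gives $p(s)\xrightarrow{R+7\kappa}z$. In that case $z=r(s+R+2\kappa)$, because $t\ge|r|-R-\kappa$.

(d) The numbers $|p|-t$ and $|q|-\bar t$ are at least $-\kappa$ and have sum at most $E$. So each is at most $E+\kappa$. Therefore
$$r(|p|-K)\xrightarrow{E+2\kappa}r(t-2\kappa)\xrightarrow{3\kappa}p(t-\kappa)\xrightarrow{E+2\kappa}y,$$
$$y\xrightarrow{E+2\kappa}\bar q(\bar t-\kappa)\xrightarrow{3\kappa}r(t+2\kappa)\xrightarrow{2E+2\kappa}r(|p|+K).$$
Both totals are at most $3K$. ∎

Part (a) was proved under (B1) and (B2), with a different constant, in [H1, Lemma 3.4].

## 3. The Morse lemma and Theorem A

We use directed versions of two classical arguments, the broken-geodesic lemma and dyadic subdivision [Gr, BH].

**Lemma 3.1.** *Let $h,g,q$ be geodesics from $w$ to $x$, from $x$ to $y$, and from $y$ to $z$. Every $v\in g$ satisfies*
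$$h\xrightarrow{\mu}v,\qquad\text{or}\qquad v\xrightarrow{\mu}q,\qquad\text{or}\qquad e(w,v,z)\le\mu .$$

*Proof.* Choose geodesics $p$ from $w$ to $y$ and $r$ from $w$ to $z$. Write $v=\bar g(s)$ with $0\le s\le|g|$.

Apply Theorem 2.3 to $(h,g,p)$, and let $\bar t$ be its second parameter. If $s\ge\bar t-\kappa$, then $h\xrightarrow{7\kappa}v$. Otherwise $a=|p|-s-\kappa$ is positive, and (ii) gives
$$p(a)\xrightarrow{3\kappa}v\xrightarrow{3\kappa}p(a+2\kappa).$$

Now apply Theorem 2.3 to $(p,q,r)$, and let $t'$ be its first parameter. If $a+3\kappa\ge t'$, then (iii) gives $v\xrightarrow{10\kappa}q$. Otherwise $a+3\kappa<|r|$ and $p(a+2\kappa)\xrightarrow{3\kappa}r(a+3\kappa)$. Hence
$$d(w,v)+d(v,z)\le(a+3\kappa)+(6\kappa+|r|-a-3\kappa)=|r|+6\kappa .\qquad∎$$

Taking $w=z$ shows that cyclically oriented triangles are also thin. So our definition agrees, up to the constant, with that of [H1], which includes such triangles.

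**Lemma 3.2.** *Suppose that $d(w,x)$, $d(x,y)$ and $d(y,z)$ are finite, and that*
$$d(x,y)\ge e(w,x,y)+e(x,y,z)+4\mu .$$
*Then $e(w,y,z)\le e(x,y,z)+\mu$.*

*Proof.* Take $h,g,q$ as in Lemma 3.1, and let $v\in g$ satisfy $d(x,v)=e(w,x,y)+2\mu$. Then $d(v,y)\ge e(x,y,z)+2\mu$.

If $h\xrightarrow{\mu}v$, then $d(w,y)\le d(w,x)+\mu+d(v,y)$. This says that $e(w,x,y)\ge d(x,v)-\mu$, which is false. Dually, $v\xrightarrow{\mu}q$ is false. So $e(w,v,z)\le\mu$, and
$$d(w,y)+d(x,z)\le d(w,v)+d(v,y)+d(x,v)+d(v,z)\le d(w,z)+d(x,y)+\mu .$$
This rearranges to the assertion. ∎

**Proposition 3.3 (Local to global).** *Let $x_0,\dots,x_n$ have finite consecutive distances, and write $e_{ijk}=e(x_i,x_j,x_k)$ for $i\le j\le k$. Let $L\ge1$ be an integer. Suppose that*

- *$e_{ijk}\le E$ whenever $j-i\le L$ and $k-j\le L$, and*
- *$d(x_i,x_{i+L})\ge2E+6\mu$ whenever $0\le i\le n-L$.*

*Then $e_{ijk}\le E+2\mu$ for all $i\le j\le k$.*

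*Proof.* We first show that $e_{ijk}\le E+\mu$ whenever $k-j\le L$, by induction on $j-i$. For $j-i\le L$ this follows from the first hypothesis. Otherwise $e_{i,j-L,j}\le E+\mu$ by induction, and $e_{j-L,j,k}\le E$. Lemma 3.2 for $x_i,x_{j-L},x_j,x_k$ gives the claim.

Dually, $e_{ijk}\le E+\mu$ whenever $j-i\le L$.

If $j-i>L$ and $k$ is arbitrary, both $e_{i,j-L,j}$ and $e_{j-L,j,k}$ are therefore at most $E+\mu$. Apply Lemma 3.2 once more. ∎

Let $\lambda$ be a positive integer. A *$\lambda$-quasigeodesic* is a sequence $x_0,\dots,x_n$ with
$$d(x_i,x_{i+1})\le\lambda,\qquad j-i\le\lambda\bigl(d(x_i,x_j)+1\bigr)\quad(i\le j).$$
Sampling a quasi-geodesic path in the sense of [H1] at unit steps gives such a sequence.

**Lemma 3.4.** *For an integer $m\ge0$, put $D=\lambda+5\kappa m+\delta$, $N=2\lambda(D+1)$ and $H_m=\lambda N+D+1$. If $x_0,\dots,x_n$ is a $\lambda$-quasigeodesic with $n\le2^m$, then $e(x_0,x_s,x_n)\le2H_m$ for all $s$.*

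*Proof.* Write $Q[i,j]=\{x_i,\dots,x_j\}$. Bisect the index interval repeatedly and apply Corollary 2.4(a). By induction on $m$, if $j-i\le2^m$, then every point $v$ on a geodesic from $x_i$ to $x_j$ satisfies
$$Q[i,j]\xrightarrow{\lambda+5\kappa m}v\xrightarrow{\lambda+5\kappa m}Q[i,j].$$
Let $r$ be a geodesic from $x_0$ to $x_n$. Applying (T1) with corners $x_0,x_s,x_n$, we get
$$Q[0,s]\xrightarrow{D}v\quad\text{or}\quad v\xrightarrow{D}Q[s,n]\qquad\text{for all }v\in r.\tag{2}$$

Let $t(s)$ be the largest $t\in\{0,1,\dots,\lfloor|r|\rfloor,|r|\}$ with $Q[0,s]\xrightarrow{D}r(t)$. This is a nondecreasing function of $s$. By maximality and (2), there are $i\le s\le j$ with
$$x_i\xrightarrow{D}r(t(s))\xrightarrow{D+1}x_j .\tag{3}$$
The quasigeodesic inequality gives $j-i\le N$.

If $s\ge N$, apply (3) at $s-N$. The resulting index $j$ lies in $[s-N,s]$, so
$$d(x_0,x_s)\le t(s-N)+H_m\le t(s)+H_m .$$
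If $s<N$, the final bound still holds, since $d(x_0,x_s)\le\lambda N$.

If $s+N\le n$, apply (3) at $s+N$. The resulting index $i$ lies in $[s,s+N]$, so
$$d(x_s,x_n)\le H_m+|r|-t(s+N)\le H_m+|r|-t(s).$$
Again the final bound is immediate if $s+N>n$. Adding the two bounds proves the lemma. ∎

**Theorem 3.5 (Morse lemma).** *There is $K=K(\delta,\lambda)$ with the following property. Let $Q=(x_0,\dots,x_n)$ be a $\lambda$-quasigeodesic and $r$ a geodesic from $x_0$ to $x_n$. Then:*

*(a) $e(x_i,x_j,x_k)\le K$ for all $i\le j\le k$;*

*(b) for each $i$ there are $s\le s'$ with $r(s)\xrightarrow{K}x_i\xrightarrow{K}r(s')$;*

*(c) $Q\xrightarrow{K}v\xrightarrow{K}Q$ for all $v\in r$.*

*Proof.* Since $H_m$ is an affine function of $m$, we can fix $m\ge1$ such that $L=2^{m-1}$ satisfies $L/\lambda-1\ge4H_m+6\mu$. Lemma 3.4, applied to segments of $Q$, and Proposition 3.3 then bound all excesses by $E=2H_m+2\mu$. This proves (a).

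Put $K_0=E+3\kappa$ and $\tau_i=d(x_0,x_i)$. Corollary 2.4(d) gives
$$r(\tau_i-K_0)\xrightarrow{3K_0}x_i\xrightarrow{3K_0}r(\tau_i+K_0),$$
which proves (b).

For (c), let $v=r(s)$ with $0\le s\le|r|$. If $s\le K_0$, then $x_0\xrightarrow{K_0}v$. Otherwise let $i$ be the last index with $\tau_i+K_0\le s$. Then $i<n$ and $\tau_{i+1}\le\tau_i+\lambda$, so $s<\tau_i+K_0+\lambda$. Thus $x_i\xrightarrow{3K_0+\lambda}v$. The other arrow is dual. Take $K=3K_0+\lambda$. ∎

**Proof of Theorem A.** Let $f$ be a $(\gamma,c)$-quasi-isometric embedding, and let $v$ lie on a side $\sigma$ of a triangle in $Y$. Sample each side at its endpoints and at the parameters in one coset of $\mathbb Z$. On $\sigma$, choose the coset so that $v$ is a sample point. The images of the three samples are $\lambda$-quasigeodesics, where $\lambda$ depends only on $\gamma$ and $c$.

Choose a triangle in $X$ on the images of the corners, and let $\rho$ be the side corresponding to $\sigma$. By Theorem 3.5(b), there are $s\le s'$ with
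$$\rho(s)\xrightarrow{K}f(v)\xrightarrow{K}\rho(s').$$
By Corollary 2.4(b), $\rho^-\xrightarrow{7\kappa}\rho(s)$ or $\rho(s')\xrightarrow{7\kappa}\rho^+$. Theorem 3.5(c), applied to $\rho^-$ or $\rho^+$, gives
$$f(\sigma^-)\xrightarrow{2K+7\kappa}f(v)\qquad\text{or}\qquad f(v)\xrightarrow{2K+7\kappa}f(\sigma^+).$$
Hence $Y$ is $\gamma(2K+7\kappa+c)$-hyperbolic.

Given two finite generating sets of a semigroup or monoid, express each in terms of the other. This shows that the identity map between the two Cayley digraphs is bi-Lipschitz, and the last assertion follows. ∎

## 4. Ladders and Theorem B

In this section $X$ is a $\delta$-hyperbolic digraph, with loops and multiple edges allowed. Put $C=10\mu$.

A *ladder* from a vertex sequence $a_0,\dots,a_n$ to a vertex sequence $b_0,\dots,b_m$ is a list of index pairs from $(0,0)$ to $(n,m)$ such that:

- each pair arises from the previous one by increasing one or both coordinates by $1$;
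- $a_i\xrightarrow{C}b_j$ for every pair $(i,j)$ in the list.

A path is a *local geodesic* if all its subpaths of length at most $12\mu$ are geodesics.

**Lemma 4.1.** *There is a ladder from a local geodesic $x_0,\dots,x_n$ to any parallel geodesic $r$. It can be taken to consist of $(0,0),\dots,(0,j_0)$ followed by pairs $(i,j_i)$ for $1\le i\le n$.*

*Proof.* Proposition 3.3, with $E=0$ and $L=6\mu$, bounds all excesses by $2\mu$. Put $\tau_i=d(x_0,x_i)$ and $\tau_i^*=\max_{l\le i}\tau_l$. The excess bound gives $\tau_i\le\tau_i^*\le\tau_i+2\mu$. Also $\tau_{i+1}^*-\tau_i^*\in\{0,1\}$.

Put $K=2\mu+3\kappa$ and $j_i=\min(\tau_i^*+K,|r|)$. By Corollary 2.4(d),
$$d(x_i,r(j_i))\le3K+2\mu\le C .$$
Finally, $j_0\le K\le C$ and $j_n=|r|$. ∎

**Proof of Theorem B.** Note that $720\delta=12\mu\ge C+1$. A path that is not a local geodesic can be shortened by one move. So it suffices to treat a local geodesic $P$ of length $n\ge1$ and a parallel geodesic $r$.

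With the notation of Lemma 4.1, choose geodesics $\rho_i$ from $x_i$ to $r(j_i)$, taking $\rho_0=r[0,j_0]$. The path $\rho_n$ is trivial. The paths
$$P_i=P[0,i]\;\rho_i\;r[j_i,|r|]$$
satisfy $P_n=P$ and $P_0=r$. Consecutive ones differ by exchanging parallel subpaths of length at most $C+1$. ∎

**Lemma 4.2.** *Every triangle has factorizations $p=p_1p_2$, $q=q_1q_2$ and $r=r_1r_2$ with ladders from $p_1$ to $r_1$, from $r_2$ to $q_2$, and from $p_2$ to the reversed vertex sequence of $q_1$.*

*Proof.* Split the sides at $p(t-\kappa)$, $\bar q(\bar t-\kappa)$ and $r(t)$. The first two ladders are given by Theorem 2.3(i) and (ii).

Let $a_0,\dots,a_n=y$ be the vertices of $p_2$, and let $b_0,\dots,b_m=y$ be those of $q_1$ in reverse order. By (1), $a_0\xrightarrow{6\kappa}b_0$. Suppose that the ladder has been built up to a pair $(i,j)\ne(n,m)$ with $a_i\xrightarrow{6\kappa}b_j$.

Put $i'=\min(i+7\kappa,n)$. We claim that $a_{i'}\xrightarrow{\delta}b_{j'}$ for some $j'\ge j$. If $i'=n$, take $j'=m$. Otherwise apply (T2) to a triangle with corners $a_i,y,b_j$ whose first two sides lie on $p$ and $q$. The first alternative of (T2) is excluded, because $d(a_i,a_{i'})=7\kappa>6\kappa+\delta$.

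Next consider a triangle with corners $a_i,b_{j'},b_j$ whose second side lies on $q$. Its first side has length at most $7\kappa+\delta$, and its third has length at most $6\kappa$. By Lemma 2.1(b), $a_i\xrightarrow{14\kappa}b_l$ for $j\le l\le j'$. We also have $a_k\xrightarrow{7\kappa+\delta}b_{j'}$ for $i\le k\le i'$.

So the ladder extends through $(i,j),\dots,(i,j'),\dots,(i',j')$. Repeating this step, we reach $(n,m)$. ∎

## 5. Proof of Theorem C

By Theorem A, the Cayley digraph of $(M,A)$ is $\delta$-hyperbolic for some integer $\delta\ge1$. Left cancellativity gives $d(mx,my)=d(x,y)$. In particular, a path is a geodesic exactly when its label lies in $\mathrm{Geo}$.

### Part 1: the Dehn function

If parallel paths starting at $m$ have labels $u$ and $v$, then $mu=mv$, so $u=v$ in $M$. Take as defining relations all equalities in $M$ between words of length at most $720\delta$. By Theorem B, any two words $u,v$ that are equal in $M$ are connected by at most $|u|+|v|$ applications of these relations. ∎

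### Two automata

We adapt the word-difference automata of [E+]. Let $B=\{g\in M:d(1,g)\le C\}$, a finite set. Define two-tape automata $\mathcal T$ and $\mathcal S$, each with state set $B$ and labels $(\alpha,\beta)\in(A\cup\{\varepsilon\})^2$:

- $\mathcal T$ has a transition from $g$ to $g'$ labelled $(\alpha,\beta)$ when $\alpha g'=g\beta$ in $M$;
- $\mathcal S$ has a transition from $g$ to $g'$ labelled $(\alpha,\beta)$ when $g=\alpha g'\beta$ in $M$.

A run of $\mathcal T$ from $g$ to $g'$ reading $(u,w)$ implies $ug'=gw$. A run of $\mathcal S$ from $g$ to $g'$ reading $(u,v^{\rm rev})$ implies $g=ug'v$.

Conversely, each pair $(i,j)$ of a ladder determines a unique $g\in B$ with $a_ig=b_j$. Cancelling $a_i$ on the left shows that a ladder between two paths gives a run of $\mathcal T$. In the same way, a ladder from a path to a reversed path gives a run of $\mathcal S$.

**Lemma 5.1.** *Let $u,v,w\in\mathrm{Geo}$. Then $uv=w$ in $M$ if and only if there are factorizations of words $u=u_1u_2$, $v=v_1v_2$, $w=w_1w_2$ and elements $g,h\in B$ with $gh\in B$, such that:*

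- *$\mathcal T$ reads $(u_1,w_1)$ from $1$ to $g$;*
- *$\mathcal T$ reads $(w_2,v_2)$ from $h$ to $1$;*
- *$\mathcal S$ reads $(u_2,v_1^{\rm rev})$ from $gh$ to $1$.*

*Proof.* Such runs give $uv=u_1(u_2v_1)v_2=(u_1g)(hv_2)=w_1w_2$ in $M$.

For the converse, apply Lemma 4.2 to the triangle with first corner $1$ and labels $u,v,w$. The initial state $f$ of the third run satisfies $u_1f=uv_1=w_1h=u_1gh$, so $f=gh$. ∎

### Part 2: automaticity and growth

A relation on words is *synchronous* if its pairs form a regular language once the shorter word is padded at the end. A regular language $L$ mapping onto $M$ is an *automatic structure* if $\{(u,w)\in L^2:ua=w\text{ in }M\}$ is synchronous for each $a\in A\cup\{\varepsilon\}$ [CRRT].

Let $S_a$ be the set of pairs $(u,w)$ read by a run of $\mathcal T$ from $1$ to $a$ in which, as long as $w$ has unread letters, the two head positions differ by at most $2\kappa+1$. An automaton reading the padded pair can simulate such a run with a bounded buffer, so $S_a$ is synchronous. Every pair in $S_a$ satisfies $ua=w$.

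Conversely, let $u,w\in\mathrm{Geo}$ with $ua=w$ in $M$. Then $|w|\le|u|+1$. By Corollary 2.4(c) with $R=1$, the pairs
$$(0,j)\ \ \bigl(0\le j\le\min(2\kappa+1,|w|)\bigr),\qquad \bigl(i,\min(i+2\kappa+1,|w|)\bigr)\ \ (1\le i\le|u|)$$
form a ladder. Hence $(u,w)\in S_a$.

It follows, by considering a shortest non-geodesic prefix, that a word is non-geodesic exactly when it has a prefix $ua$, with $a\in A$, such that $(u,w)\in S_a$ for some $w$ with $|w|\le|u|$. This is a regular condition. So $\mathrm{Geo}$ is regular, and the relations $S_a\cap\mathrm{Geo}^2$ make it an automatic structure.

The shortlex language $\mathrm{SL}$ consists of those $u\in\mathrm{Geo}$ for which no lexicographically smaller $w\in\mathrm{Geo}$ has $(u,w)\in S_\varepsilon$. It is therefore regular, and it is also an automatic structure. It contains exactly one geodesic word for each element, so the growth series of $M$ is rational. ∎

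### Part 3: linear time

For each non-geodesic word of length at most $12\mu$, fix a rule replacing it by an equal geodesic word. This is a finite length-reducing rewriting system. Book's stack algorithm [Bo] reduces any input to an irreducible word $u$ in linear time: each replacement shortens the word and causes only boundedly many letters to be rescanned. The word $u$ labels a local geodesic.

Form the product of $\mathcal T$, with initial and final state $1$, and an automaton checking that the second tape lies in $\mathrm{SL}$. By Lemma 4.1, some accepting run has $u$ on its first tape. The second tape of any such run is the normal form of $u$.

To find such a run, scan $u$ from left to right, recording the set of reachable states at each position, and then trace a run backwards. Only boundedly many transitions are needed between consecutive letters of $u$, since loops can be omitted. This takes linear time. ∎

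### Part 4: the multiplication table

Following Gilman's approach for groups [Gi], take nonterminals $X_g,Y_g,Z_g$ for $g\in B$, with start symbol $X_1$. The productions are:

- $X_g\to\alpha X_{g'}\beta$ and $Z_g\to\beta Z_{g'}\alpha$, for each transition of $\mathcal T$ from $g$ to $g'$ labelled $(\alpha,\beta)$;
- $Y_g\to\alpha Y_{g'}\beta$, for each such transition of $\mathcal S$;
- $X_g\to Y_{gh}Z_h$, whenever $g,h,gh\in B$;
- $Y_1\to\#$ and $Z_1\to\#$.

This grammar generates exactly the words $u_1u_2\#v_1v_2\#w_2^{\rm rev}w_1^{\rm rev}$ admitting three runs as in Lemma 5.1. Intersecting with the regular language $\mathrm{Geo}\#\mathrm{Geo}\#\mathrm{Geo}^{\rm rev}$ gives the required language. ∎

### Part 5: Green's relations

Suppose that $U,V,W\subseteq\mathrm{Geo}$ are given by nondeterministic finite automata. We claim that one can construct, in polynomial time, automata for the three coordinate projections of
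$$\{(u,v,w)\in U\times V\times W:uv=w\text{ in }M\}.$$

In Lemma 5.1, fix $g$, $h$ and the states reached by the three given automata after $u_1$, $v_1$ and $w_1$. There are polynomially many choices. For each choice, the conditions on the three pairs
$$(u_1,w_1),\qquad(w_2,v_2),\qquad(u_2,v_1^{\rm rev})$$
are independent, and each is recognized by a two-tape product automaton of polynomial size.

Discard the choices for which one of the three automata accepts nothing. For each remaining choice, the possible words $u$, $v$ or $w$ form a concatenation of two one-tape projections, one of which is reversed in the case of $v$. Taking the union over all choices proves the claim.

Now let $x\in M$ be given by a word, and compute a geodesic word for it by Part 3. Using the claim a bounded number of times, we obtain automata for all geodesic representatives of each of the sets
$$xM,\qquad Mx,\qquad MxM,\qquad\{y:x\in yM\},\qquad\{y:x\in My\}.$$
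Membership tests decide the three preorders, and hence $\mathcal R,\mathcal L,\mathcal H$ and $\mathcal J$. Intersections give automata for the $\mathcal R$-class $R_x$ and the $\mathcal L$-class $L_x$. Finally, $x\,\mathcal D\,y$ holds exactly when $R_x\cap L_y\neq\emptyset$, which is a polynomial-time emptiness test. ∎

### Part 6: type left-$FP_\infty$

We must show that the trivial left $\mathbb ZM$-module $\mathbb Z$ has a resolution by finitely generated free modules. We adapt Brown's filtration argument [Br] and Alonso's use of combings [Al].

For an integer $R\ge1$, let $P_R$ be the chain complex whose basis in degree $n$ consists of the tuples $(x_0,\dots,x_n)\in M^{n+1}$ with $d(x_i,x_j)\le R$ for $i\le j$. It carries the usual simplicial boundary, and we call these tuples *simplices*.

By left cancellativity, each simplex is uniquely a left translate of a simplex with first entry $1$. So each term of $P_R$ is a finitely generated free $\mathbb ZM$-module. Also $H_0(P_R)=\mathbb Z$. The union $\bigcup_RP_R$ is a free resolution of $\mathbb Z$, since prepending $1$ is a contracting homotopy.

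*Claim.* For $n\ge1$, put $c=R+2\kappa$ and $R'=R+7\kappa+nc+1$. Then $H_n(P_R)\to H_n(P_{R'})$ is zero.

Let $\zeta$ be an $n$-cycle, and let $F$ be the finite complex formed by its simplices and their faces. For each $x\in M$ choose a geodesic $p_x$ from $1$ to $x$. For $\sigma=(x_0,\dots,x_k)$ in $F$ and an integer $t\ge0$, put
$$f_t(\sigma)=p_{x_0}(t-kc).$$
If $\tau$ is a proper face of $\sigma$ with first entry $x_i$, then Corollary 2.4(c) gives
$$f_t(\sigma)\xrightarrow{R+7\kappa}p_{x_i}\bigl(t-(k-1)c\bigr)\xrightarrow{nc}f_t(\tau)\xrightarrow{1}f_{t+1}(\tau).$$

Let $\Phi_t(\sigma)\subseteq P_{R'}$ be spanned by all simplices whose entries have the form $f_t(\tau)$, where $\tau$ is a face of $\sigma$, possibly $\sigma$ itself. Define $\Psi_t(\sigma)$ in the same way, allowing the entries $f_{t+1}(\tau)$ as well. Both complexes are closed under prepending $f_t(\sigma)$, so both are acyclic.

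By the acyclic carrier theorem, there are augmentation-preserving chain maps $\varphi_t:F\to P_{R'}$ carried by $\Phi_t$. The maps $\varphi_t$ and $\varphi_{t+1}$ are both carried by $\Psi_t$, so they are chain homotopic. For large $t$, the point $f_t(\tau)$ is the first entry of $\tau$ for every $\tau$ in $F$. Then $\Phi_t$ also carries the inclusion, which is therefore homotopic to $\varphi_t$. But $\varphi_0$ takes values in the acyclic complex on the single vertex $1$. So $\zeta$ is a boundary in $P_{R'}$, and the claim follows.

Tensoring with a finitely generated free module commutes with products. So, for any set $J$,
$$\operatorname{Tor}_n^{\mathbb ZM}\Bigl(\prod_J\mathbb ZM,\ \mathbb Z\Bigr)=\varinjlim_R\ \prod_JH_n(P_R).$$
By the claim this vanishes for $n\ge1$. For $n=0$, the natural map to $\prod_J\mathbb Z$ is an isomorphism. By the Bieri–Eckmann criterion [BE], which holds for modules over any ring, these two conditions for all $J$ are equivalent to type $FP_\infty$. ∎

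## 6. Proof of Theorem D

Gray, Silva and Szakács [GSS] proved an analogous result for inverse monoids with hyperbolic Schützenberger graphs. Here we need hyperbolicity of the whole Cayley digraph.

By Rips [Ri], there is a hyperbolic group $G$ with a finitely generated subgroup $N$ whose membership problem is undecidable. Let $S$ be a finite symmetric generating set of $G$ that contains a symmetric generating set $n_1,\dots,n_k$ of $N$. Let $M$ be the quotient of the monoid free product $G*\{a,b_0,b_1,c,t_1,\dots,t_k\}^*$ by the relations
$$b_jc=1,\qquad b_jt_i=n_ib_j,\qquad ab_0=ab_1\qquad(j\in\{0,1\},\ 1\le i\le k).$$
Then $M$ is finitely presented. Multiplying the last relation on the right by letters $t_i$ gives $anb_0=anb_1$ for all $n\in N$.

**Normal forms.** Consider expressions $g_0x_1g_1\cdots x_mg_m$, where each $g_l$ lies in $G$ and each $x_l$ is one of the new letters. Let $\Omega$ be the set of those in which no triple $(x_l,g_l,x_{l+1})$ has one of the forms
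$$(b_j,1,c),\qquad(b_j,1,t_i),\qquad(a,n,b_1)\ \text{ with }n\in N.$$
Let $G$ act on $\Omega$ by multiplying $g_m$ on the right. Let each new letter act by being appended. If this creates a forbidden triple, make the corresponding replacement at the end of the expression:
$$gb_jc\mapsto g,\qquad gb_jt_i\mapsto(gn_i)b_j,\qquad anb_1\mapsto anb_0 .$$
The result lies in $\Omega$. For the second replacement this uses the fact that $gn_i\in N$ if and only if $g\in N$.

The same fact shows that $b_jt_i$ and $n_ib_j$ act identically. It is immediate that $b_jc$ acts trivially and that $ab_0$ and $ab_1$ act identically. So $M$ acts on $\Omega$. Every replacement is an equality in $M$, and each $\omega\in\Omega$ sends the trivial expression to $\omega$. Hence $\Omega$ is a set of unique normal forms for $M$.

In particular, for $g\in G$,
$$agb_0=agb_1\text{ in }M\iff g\in N .$$
So the word problem of $M$ is undecidable.

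**Hyperbolicity.** Let $\Gamma$ be the Cayley digraph of $M$ for the given generators. Delete every $t_i$-edge that arises from the second replacement, and call the result $\Gamma'$. Each deleted edge is parallel to a path in $\Gamma'$ labelled $c\,n_i\,b_j$. So $d_\Gamma\le d_{\Gamma'}\le3d_\Gamma$, and by Theorem A it suffices to show that $\Gamma'$ is hyperbolic.

Partition $\Omega$ into *blocks* by letting only $g_m$ vary. Each block spans a copy of the symmetric Cayley graph of $(G,S)$, whose geodesic triangles are $\delta_0$-slim for some $\delta_0$. Every other edge of $\Gamma'$ joins, in one direction or the other, a normal form $\omega$ and a normal form $\omega x$, where $x$ is a new letter. If we ignore directions and multiplicities, the blocks are therefore joined by bridges in the pattern of a tree.

Let $v$ lie on a side $\sigma$ of a triangle in $\Gamma'$, and let $Z$ be the block containing $v$. Collapse each component of $\Gamma'\setminus Z$ to the vertex of $Z$ where it is attached. Geodesics do not repeat vertices, so this maps the triangle to a geodesic triangle in $Z$. Thus $v$ is within $\delta_0$, in both directions, of a vertex $v'$ on the image of another side $\sigma'$.

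If $\sigma'$ meets $Z$, then $v'\in\sigma'$. Otherwise $\sigma'$ lies in a single component $W$ of $\Gamma'\setminus Z$, attached at $v'$. In that case $\sigma$ has one endpoint in $W$ and meets $Z$, so its other endpoint lies outside $W$. The third side then has exactly one endpoint in $W$, and so it passes through $v'$.

In both cases $v'\in\sigma^-\cup\sigma^+$ and $v\xrightarrow{\delta_0}v'\xrightarrow{\delta_0}v$. Hence $\Gamma'$ is $\delta_0$-hyperbolic. ∎
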